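# Second-order asymptotics of quantum estimation and the Holevo bound

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A joint measurement on several copies of an unknown quantum state can be more accurate than any sequence of measurements on single copies. It is also harder to build. It is therefore natural to ask how fast the accuracy improves with the number of copies measured together.

Let $C^n$ be the least weighted mean-square error of a locally unbiased estimator on $n$ copies, and let $C^H$ be the Holevo bound [2]. Hayashi [1, Theorem 3] obtained $\lim nC^n=C^H$ from the quantum central limit theorem. By the same theorem, $nC^n$ is the optimal asymptotic error when a large sample is measured in blocks of size $n$. Thus
$$\Delta_n:=nC^n-C^H$$
is the price of limiting the block size. His article closes by asking for a higher-order theory of general families.

In this article we develop such a theory for $\Delta_n$ at a faithful state in finite dimension. We prove that $\Delta_n=O(n^{-1/2})$ for every family. Under a strict complementarity condition, exactly three behaviors occur: $\Delta_n$ is of order $n^{-1/2}$, of order $n^{-1}$, or smaller than every power of $1/n$. Commutators of one-copy operators decide the case.

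We also determine the leading coefficient for large classes of families. For example, take the family of all states with the error $\operatorname{Tr}(\hat\rho-\rho)^2$, at a state with eigenvalues $p_1>\dots>p_D>0$. With $\lambda_{jk}:=p_j(p_j-p_k)/p_k$, we obtain
$$\lim_{n\to\infty}n\Delta_n=2\sum_{j<k}\frac{p_k}{p_j-p_k}+2\sum_{j<k<l}\frac{p_j}{\lambda_{jk}+\lambda_{kl}}.\tag{1}$$

In §2 we compare these results with earlier ones. In §3 we refine the quantum central limit theorem to asymptotic expansions, and in §4 we rewrite $\Delta_n$ as a sum of squares. In §5 we state the main theorem and prove its lower bounds. Examples follow in §6. The optimal measurements are constructed in §7, and §8 lists what remains open.

Throughout, $\operatorname{Tr}$ is the trace of an operator and $\operatorname{tr}$ that of a matrix on the parameter space. Operators regarded as vectors carry the Hilbert–Schmidt inner product, which is antilinear in the first argument. We fix a density matrix $\rho>0$ on $\mathcal H=\mathbb C^D$ and put $\rho_n:=\rho^{\otimes n}$. An operator $A$ is *centered* if $\operatorname{Tr}\rho A=0$. We write $A^{(n)}:=n^{-1/2}\sum_iA_{(i)}$, where $A_{(i)}$ acts on the $i$th copy. For a tuple $(X^1,\dots,X^d)$ and $c\in\mathbb C^d$, we put $X_c:=\sum_jc_jX^j$, and similarly for tuples of vectors.

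## 2 Relation to earlier studies

The first-order theory is well established. The Holevo bound is attained for qubits [3] and, through local asymptotic normality, for general families [4–7].

For finite $n$, Conlon, Suzuki, Lam and Assad [8] showed that the Nagaoka–Hayashi bound converges to $C^H$ at the rate $O(n^{-1/2})$. That quantity bounds $C^n$ from below, so it gives no upper bound on $\Delta_n$. Zhang and Hayashi [9] reduced the computation of $C^n$ by Schur–Weyl duality. Ning [10] gave finite-sample guarantees for an explicit measurement. Chen [11], as summarized in [12], obtained attainable excess errors $O(n^{-1/3})$ for several prescribed observables and $O(n^{-1/2})$ for two, and an exponentially small excess for a spin example.

The closest work is that of Aziz, Smerzi and Wang [12]. They treat *compatible* families, whose symmetric logarithmic derivatives (SLDs) satisfy $\operatorname{Tr}\rho[L_j,L_k]=0$, so that $C^H$ equals the SLD bound. They prove that $\Delta_n$ is then zero, of order $n^{-1}$, or of order $n^{-1/2}$. They find exact constants when the state lies within $O(n^{-1/4})$ of one that commutes with all the optimal observables. A real least-squares problem describes the tail of that crossover.

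We go beyond [12] in two ways. First, we drop compatibility, which excludes, for instance, the family of all states at every $\rho\ne I/D$. Second, we find exact coefficients at a fixed state. Our formula for the coefficient of $1/n$ also improves the order estimate of [12] for compatible families.

Several of our tools have precedents. Coupling collective observables to oscillators goes back to [13–15]. The pair of couplings in (17), the commutator identity (9) for compatible families, and the role of the observables commuting with $\rho$ appear in [12]. Measuring the commutator fluctuation before choosing the pointer state is an idea of [11, 12]. The new ingredients are the Fock-space problem (12)–(13), its derivation from an arbitrary sequence of estimators, and the realization of its solutions by measurements.

## 3 The quantum central limit theorem and asymptotic expansions

Attach $M$ oscillators to $\mathcal H^{\otimes n}$, with $M$ independent of $n$. Their *quadratures* are the operators $\Phi(\nu)=a^*(\nu)+a(\nu)$, $\nu\in\mathbb C^M$. Let $J$ be the isometry that appends the vacuum, and put $\Omega_0:=J\rho_n^{1/2}$. Our vectors are Schwartz functions of the oscillator coordinates whose values are operators on $\mathcal H^{\otimes n}$.

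A *left field* is a linear combination of quadratures and left multiplications by $A^{(n)}$. A *right field* is a map $R(A)\xi:=\xi A^{(n)}$. In both cases $A$ is centered. A *left polynomial* is a polynomial in left fields. We have
$$[A^{(n)},B^{(n)}]=\operatorname{Tr}\rho[A,B]+n^{-1/2}\big([A,B]-\operatorname{Tr}\rho[A,B]\big)^{(n)}.\tag{2}$$

To describe the limit, let $\mathfrak h_0:=\{A\rho^{1/2}:A\text{ centered}\}$. We regard the symmetric algebra $\operatorname{Sym}(\mathfrak h_0\oplus\mathbb C^M)$ as a polynomial ring. Let $\partial[f]$ be the derivation with $\partial[f]f'=\langle f,f'\rangle$. The Fock inner product is the one for which $\|1\|=1$ and $\partial[f]$ is the adjoint of multiplication by $f$. The limits of the fields are
$$\widehat A=A\rho^{1/2}+\partial[A^*\rho^{1/2}],\qquad \widehat R(A)=\rho^{1/2}A+\partial[\rho^{1/2}A^*],\qquad\widehat\Phi(\nu)=\nu+\partial[\nu].$$
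The quantum central limit theorem ([16]; [1, Theorem 1]), applied to the vector state $\rho^{1/2}$, states that
$$\langle\Omega_0,\mathcal P\Omega_0\rangle\to\langle1,\widehat{\mathcal P}1\rangle\tag{3}$$
for every polynomial $\mathcal P$ in the fields.

Let $\pi$ be the homomorphism onto $\operatorname{Sym}(\mathfrak h_0)$ that sets the oscillator variables to zero. We call an element of $\operatorname{Sym}(\mathfrak h_0)$ *real* if it is a polynomial with real coefficients in vectors $A\rho^{1/2}$ with $A$ Hermitian.

By Wick's theorem, the normal-ordered product of Hermitian limit fields $f_i+\partial[f_i]$ is a Hermitian polynomial in them, and it maps $1$ to $\prod_if_i$. These products span the Hermitian polynomials over $\mathbb R$. A monomial containing an oscillator variable can absorb any complex coefficient. Hence
$$\{\widehat H1:H\text{ is a Hermitian left polynomial}\}=\{\psi:\pi\psi\text{ is real}\}.\tag{4}$$

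For a sequence of vectors, we write $\xi=\mathcal O(\varepsilon_n)$ if $\|\mathcal P\xi\|=O(\varepsilon_n)$ for every polynomial $\mathcal P$. By (3), $\Omega_0=\mathcal O(1)$. We call $\xi$ *expandable* if there are polynomials $\mathcal P_l$ such that
$$\xi=\sum_{l<k}n^{-l/2}\mathcal P_l\Omega_0+\mathcal O(n^{-k/2})\quad\text{for all }k.$$
Its *leading term* is $[\xi]:=\widehat{\mathcal P}_01$. Inner products of expandable sequences converge to those of their leading terms. For operators, $Y\sim\sum_l n^{-l/2}\mathcal P_l$ means that the $k$th remainder maps $\mathcal O(1)$ into $\mathcal O(n^{-k/2})$.

A *gate* is a unitary $e^{iFG}$, where $G$ is a quadrature and $F$ is either a quadrature commuting with $G$, or $A^{(n)}$ with $A$ centered and Hermitian.

**Lemma 1.**

(i) *If $\xi$ is expandable and $[\xi]=0$, then $\sqrt n\,\xi$ is expandable.*

(ii) *A product $U$ of gates preserves the classes $\mathcal O(\varepsilon_n)$. For a Hermitian left field $E$,*
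$$U^*EU\sim E'+\sum_{l\ge1}n^{-l/2}\mathcal P_l,$$
*where the $\mathcal P_l$ are Hermitian left polynomials and $\deg\mathcal P_1\le2$. The map $E\mapsto E'$ is a linear bijection of the Hermitian left fields that preserves the limiting commutators. For one gate, $E'=E+i[E,FG]$, computed with the limiting commutators. The same holds with right multiplications in place of left ones.*

(iii) *Let $H_1,\dots,H_k$ be Hermitian left polynomials, and put*
$$\mathcal F:=(1+in^{-k/2}H_k)\cdots(1+in^{-1/2}H_1),\qquad V:=\mathcal FJ(J^*\mathcal F^*\mathcal FJ)^{-1/2}.$$
*Then $V$ is an isometry and $V\rho_n^{1/2}$ is expandable. Inserting the factor containing $H_k$ changes this vector by $in^{-k/2}H_k\Omega_0+\mathcal O(n^{-(k+1)/2})$.*

*Proof.* (i) A right field commutes with left fields and acts on $\Omega_0$ as a left field. By (2), we can therefore write $\mathcal P_0\Omega_0$ as a combination of ordered monomials, in a basis of the $A^{(n)}$ and the creation operators, applied to $\Omega_0$. The coefficients are polynomials in $n^{-1/2}$. The limits of these vectors are linearly independent, because their top-degree parts are distinct monomials. So $[\xi]=0$ forces the constant coefficients to vanish.

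(ii) It suffices to treat one gate, since expansions can be composed. For a quadrature $E$ the formula $U^*EU=E+i[E,FG]$ is exact. The only other nontrivial case is $F=A^{(n)}$, $E=B^{(n)}$. Write $B=\sum_\omega B_\omega$ with $[A,B_\omega]=\omega B_\omega$, and put $\beta_\omega:=\operatorname{Tr}\rho B_\omega$. Since $\sum_\omega\beta_\omega=0$,
$$U^*B^{(n)}U=\sum_\omega e^{-i\omega G/\sqrt n}(B_\omega-\beta_\omega)^{(n)}+\sqrt n\sum_\omega\beta_\omega\big(e^{-i\omega G/\sqrt n}-1\big).$$
The $k$th Taylor remainder of each exponential is $n^{-k/2}G^kr(G/\sqrt n)$, where $r$ and its derivatives are bounded. Multiplication by $r(G/\sqrt n)$ preserves the classes $\mathcal O(\varepsilon_n)$. This gives the expansion. The first assertion follows from $\|\mathcal PU\xi\|=\|(U^*\mathcal PU)\xi\|$.

(iii) Since $(1+i\varepsilon H)^*(1+i\varepsilon H)=1+\varepsilon^2H^2$, we have $J^*\mathcal F^*\mathcal FJ=1+\Gamma/n$, where $\Gamma\ge0$ is a polynomial in the $A^{(n)}$ and $n^{-1/2}$. Let $t_l$ be the Taylor polynomial of $(1+x)^{-1/2}$ of degree $l-1$. Its error is at most $x^l$ for $x\ge0$, so
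$$\big\|\big((1+\Gamma/n)^{-1/2}-t_l(\Gamma/n)\big)\rho_n^{1/2}\big\|\le n^{-l}\|\Gamma^l\rho_n^{1/2}\|=O(n^{-l}).$$
For each polynomial $\mathcal P$, the operator norm of $\mathcal P\mathcal FJ$ is bounded by a fixed power of $n$. As $l$ is arbitrary, $V\rho_n^{1/2}$ is expandable. The factor containing $H_k$ changes $\Gamma/n$ by $n^{-k}$ times a polynomial, which gives the last assertion. ∎

## 4 Estimators and the Holevo bound

Consider a differentiable $d$-parameter family at a point $\theta$ with $\rho_\theta=\rho$ and linearly independent derivatives $\dot\rho_1,\dots,\dot\rho_d$. The weight matrix is positive definite, and we make it the identity by a linear change of parameters.

A tuple of centered Hermitian operators $X^j$ is *feasible* if $\operatorname{Tr}X^j\dot\rho_l=\delta^j_l$. Define real matrices $\mathbf v,\mathbf s$ by $v^{jk}+is^{jk}=\operatorname{Tr}\rho X^jX^k$. Then
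$$C^H=\min_{X}\operatorname{tr}(\mathbf v+|\mathbf s|)=\min_X\max_{\mathbf b}\sum_{j,k}b_{jk}\operatorname{Tr}\rho X^jX^k.\tag{5}$$
Here $\mathbf b=1+i\mathbf a\ge0$ with $\mathbf a$ real antisymmetric, and the sum equals $\operatorname{tr}\mathbf v+\operatorname{tr}\mathbf{as}$. It is convex in $X$ and affine in $\mathbf b$, so a saddle point exists by the minimax theorem. We fix a saddle point $(X,\mathbf b)$. From now on, $\mathbf v$ and $\mathbf s$ refer to this $X$.

Two subspaces will govern the asymptotics:
$$\mathcal K:=\{u\in\mathbb R^d:[X_u,\rho]=0\},\qquad\mathcal Z:=\ker(|\mathbf s|-i\mathbf s)\subset\mathbb C^d.$$
They satisfy $\mathcal K\subset\ker\mathbf s=\mathcal Z\cap\mathbb R^d$ and $\mathcal Z+\overline{\mathcal Z}=\mathbb C^d$. We call a subspace *commutative* if the corresponding operators $X_c$ commute with each other. We put $m:=d-\dim\mathcal K$ and rotate the coordinates so that $\mathcal K$ is spanned by the last $d-m$ axes.

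The matrix $|\mathbf s|-i\mathbf s$ is the Gram matrix of vectors $\nu_1,\dots,\nu_d$ spanning $\mathbb C^q$, where $2q=\operatorname{rank}\mathbf s$. Thus $\mathcal Z=\{c:\nu_c=0\}$. Factor $b_{jk}=\sum_\mu\bar c_{\mu j}c_{\mu k}$ with linearly independent $c_\mu\in\mathbb C^d$. Then $\sum_\mu\|\nu_{c_\mu}\|^2=\operatorname{tr}|\mathbf s|-\operatorname{tr}\mathbf{as}=0$, so $c_\mu\in\mathcal Z$. Since $\operatorname{Re}\mathbf b=1$, every tuple $Y$ satisfies
$$Y^j=\tfrac12\sum_\mu\big(\bar c_{\mu j}Y_{c_\mu}+c_{\mu j}Y_{\bar c_\mu}\big).\tag{6}$$

We call the problem *strict* if $\mathbf b$ can be chosen so that the $c_\mu$ span $\mathcal Z$, and we then make such a choice. This is strict complementarity for (5). The equality $\operatorname{tr}\mathbf{as}=\operatorname{tr}|\mathbf s|$ fixes $\mathbf a=-\mathbf s|\mathbf s|^{-1}$ on the range of $\mathbf s$. So strictness says that the remaining block $\mathbf a_0$, acting on $\ker\mathbf s$, has norm less than one.

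In each of the following cases we can take $\mathbf a_0=0$, and we do so.

- $\dim\ker\mathbf s\le1$.
- The family is compatible. Here $\mathbf b=1$ is optimal.
- The span of the SLDs is invariant under Holevo's commutation operator. Here one tuple $X$ minimizes the sum in (5) for all $\mathbf b$ (see [2, 3]).
- $\ker\mathbf s=\mathcal K$. Here $\mathbf a_0$ does not enter the stationarity condition (10) below, because $X_u\rho$ is Hermitian for $u\in\mathcal K$.

By Naimark's theorem, an estimator on $n$ copies is given by an isometry $V$ defined on $\mathcal H^{\otimes n}$ and commuting self-adjoint operators $Y^1,\dots,Y^d$. The outcome $y$ gives the estimate $\theta+y/\sqrt n$. With $\Omega:=V\rho_n^{1/2}$, the mean-square error multiplied by $n$ is $\sum_j\|Y^j\Omega\|^2$, which we assume finite. Define
$$\nabla_c:=Y_c-R(\rho^{-1/2}X_c\rho^{1/2}),\qquad\mathcal E:=\sum_\mu\|\nabla_{c_\mu}\Omega\|^2.\tag{7}$$
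We write $\nabla_j$ when $c$ is the $j$th unit vector. Direct computation gives
$$\nabla_c\Omega=(Y_cV-VX_c^{(n)})\rho_n^{1/2},\tag{8}$$
$$[\nabla_c,\nabla_{c'}]=-n^{-1/2}R\big(\rho^{-1/2}[X_c,X_{c'}]\rho^{1/2}\big)\qquad(c,c'\in\mathcal Z).\tag{9}$$
The commutator on the right is centered, since $c^T\mathbf sc'=-ic^T|\mathbf s|c'$ is both antisymmetric and symmetric on $\mathcal Z$.

**Lemma 2.**

(i) *For a locally unbiased estimator, $\sum_j\|Y^j\Omega\|^2-C^H=\mathcal E$.*

(ii) *Put $B_0:=I$ and $B_l:=(\rho^{-1/2}\dot\rho_l\rho^{-1/2})^{(n)}$. For any sequence of estimators with $\mathcal E\to0$,*
$$\sqrt{\Delta_n}\le\sqrt{\mathcal E}+O(\beta),\qquad\text{where }\ \beta:=\max_{\mu,l}|\langle\Omega B_l,\nabla_{c_\mu}\Omega\rangle|=O(\sqrt{\mathcal E}).$$

*Proof.* (i) Stationarity of (5) in $X$ gives real multipliers $\ell_{jl}$ with
$$\text{Hermitian part of }\sum_kb_{jk}X^k\rho=\sum_l\ell_{jl}\dot\rho_l.\tag{10}$$
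No multiple of $\rho$ appears, because the left side is traceless. Pairing with $X^j$ gives $C^H=\sum_j\ell_{jj}$. By (8),
$$\mathcal E=\sum_j\|Y^j\Omega\|^2-2\operatorname{Re}\sum_{j,k}b_{jk}\operatorname{Tr}\big(V^*Y^jV\,X^{k,(n)}\rho_n\big)+C^H.$$
Apply (10) to each tensor factor. Local unbiasedness then shows that the middle term is $-2\sum_j\ell_{jj}$.

(ii) The real numbers $\langle\Omega B_l,\nabla_j\Omega\rangle$ are the defects in the conditions of local unbiasedness. By (6) they are $O(\beta)$. So an affine change of the outcome, within $O(\beta)$ of the identity, makes the estimator locally unbiased. Since $\sum_j\|Y^j\Omega\|^2=\sum_\mu\|Y_{c_\mu}\Omega\|^2$ is bounded, this changes $\sqrt{\mathcal E}$ by $O(\beta)$. Now apply (i). ∎

## 5 Second-order theory for an arbitrary family of quantum states

We first define the coefficient of $n^{-1/2}$. For $j,k>m$, the operators $W^{jk}:=[X^j,X^k]/2i$ are centered and commute with $\rho$. Let $\mathbf w$ be the centered Gaussian antisymmetric matrix with $\mathbb E\,w^{jk}w^{j'k'}=\operatorname{Tr}\rho W^{jk}W^{j'k'}$, and put
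$$\gamma:=\mathbb E\operatorname{tr}|\mathbf w|.$$
Let $\tau\in[0,1]$ be the largest number such that $\mathbf b$ dominates $\tau$ times the projection onto $\mathcal K$. Then $\tau\ge1-\|\mathbf a_0\|$.

Next we define the coefficient of $n^{-1}$. Put $\mathfrak h:=\mathfrak h_0\oplus\mathbb C^q$ and $S^j:=X^{j,(n)}+\Phi(\nu_j)$. The vectors $\widehat S^j1=X^j\rho^{1/2}\oplus\nu_j$ have the real Gram matrix $\mathbf v+|\mathbf s|$, so the $\widehat S^j$ commute. For $c\in\mathcal Z$, the field $S_c-R(\rho^{-1/2}X_c\rho^{1/2})$ annihilates $\Omega_0$ exactly. Its limit is the derivation
$$\partial_c:=\partial[h_c],\qquad h_c:=[X_c^*,\rho]\rho^{-1/2}\oplus\nu_{\bar c}.\tag{11}$$
It is linear in $c$, it satisfies $\partial_c(A\rho^{1/2})=\operatorname{Tr}\rho[X_c,A]$, and it vanishes exactly when $c\in\mathcal K+i\mathcal K$.

For a strict problem, let $\kappa$ be the minimum of $\sum_\mu\|N_{c_\mu}\|^2$ over the linear maps $N:\mathcal Z\to\operatorname{Sym}^2(\mathfrak h)$ satisfying
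$$\partial_cN_{c'}-\partial_{c'}N_c=-[X_c,X_{c'}]\rho^{1/2}\qquad(c,c'\in\mathcal Z),\tag{12}$$
$$\pi N_u\text{ is real}\qquad(u\in\ker\mathbf s).\tag{13}$$
We put $\kappa=\infty$ if there is no such map. This is a finite-dimensional least-squares problem built from one-copy data.

**Theorem 3.** *For every family as in §4, the following hold.*

(a) $\tau\gamma\le\liminf\sqrt n\,\Delta_n\le\limsup\sqrt n\,\Delta_n\le\gamma$.

(b) *If $\mathcal K$ is commutative, then $\Delta_n=O(1/n)$. If the problem is strict, then $\liminf n\Delta_n\ge\kappa$.*

(c) *If the problem is strict, and either $\dim\mathcal K\le1$ or $m=D(D-1)$, then*
$$nC^n=C^H+\frac\kappa n+o\Big(\frac1n\Big).$$

(d) *If $\mathcal Z$ is commutative, then $\Delta_n=O(n^{-k})$ for every $k$.*

Since $\rho>0$, we have $\gamma>0$ exactly when $\mathcal K$ is noncommutative, and $\kappa>0$ exactly when $\mathcal Z$ is noncommutative. Every strict problem therefore satisfies
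$$\Delta_n=\begin{cases}\Theta(n^{-1/2})&\text{if $\mathcal K$ is noncommutative},\\ \Theta(n^{-1})&\text{if $\mathcal K$ is commutative and $\mathcal Z$ is not},\\ O(n^{-k})\text{ for all }k&\text{if $\mathcal Z$ is commutative}.\end{cases}$$
In the four cases listed in §4 we have $\tau=1$, so $\sqrt n\,\Delta_n\to\gamma$. Part (c) applies in particular whenever $\dim\ker\mathbf s\le1$. Part (d) applies to every two-parameter family with $\mathbf s\neq0$, since then $\dim\mathcal Z=1$.

When $\mathbf s$ is invertible, $\kappa$ has a closed form. Mix the $c_\mu$ by a unitary matrix so that the vectors $h_\mu:=h_{c_\mu}$ are orthogonal, and put $g_{\mu\mu'}:=[X_{c_\mu},X_{c_{\mu'}}]\rho^{1/2}$. Then
$$\kappa=\sum_{\mu<\mu'}\Big\langle g_{\mu\mu'},\Big(\|h_\mu\|^2+\|h_{\mu'}\|^2+\sum_\alpha|h_\alpha\rangle\langle h_\alpha|\Big)^{-1}g_{\mu\mu'}\Big\rangle.\tag{14}$$
Indeed, (13) is void, and (12) reads $\mathsf dN=-g$ for the exterior derivative $\mathsf d$ formed from the $\partial_{c_\mu}$. The Jacobi identity gives $\mathsf dg=0$. Hence the least squared norm is $\langle g,(\mathsf{dd}^*+\mathsf d^*\mathsf d)^{-1}g\rangle$. On the $(\mu,\mu')$ component of a two-form, this Laplacian is $\|h_\mu\|^2+\|h_{\mu'}\|^2+\sum_\alpha h_\alpha\partial[h_\alpha]$, which gives (14).

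We prove the two lower bounds now and postpone the upper bounds to §7.

*Proof of the lower bound in (b).* Take locally unbiased estimators, along a subsequence, with $n\mathcal E\to\kappa'<\infty$. By Lemma 2(i), it suffices to show $\kappa'\ge\kappa$. By strictness, $N_{c,n}:=\sqrt n\,\nabla_c\Omega$ is bounded for each $c\in\mathcal Z$.

Let $\chi$ be the spectral projection of $(Y^1,\dots,Y^d)$ onto the ball of radius $\log n$. It commutes with the $Y^j$ and with the right fields. For a polynomial $\mathcal P$ in these operators, define $\widehat{\mathcal P}$ by substituting $\widehat S^j$ for $Y^j$. We claim that
$$\langle\Omega,\chi\mathcal P\Omega\rangle\to\langle1,\widehat{\mathcal P}1\rangle.\tag{15}$$

We use induction on the degree in $Y$. In degree zero, the claim follows from (3) and $\|(1-\chi)\Omega\|=O(1/\log n)$. For the inductive step, (6) gives
$$Y^j\mathcal P=\tfrac12\sum_\mu\big(\bar c_{\mu j}\mathcal PY_{c_\mu}+c_{\mu j}Y_{c_\mu}^*\mathcal P\big).$$
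Replace each displayed $Y_{c_\mu}$ by $R(\rho^{-1/2}X_{c_\mu}\rho^{1/2})$. This lowers the degree. It changes the left side of (15) by at most a constant times $\sqrt{\mathcal E}\,(\|\chi\mathcal P\Omega\|+\|\chi\mathcal P^*\Omega\|)$, which is $O(n^{-1/2})$ times a power of $\log n$. It does not change the right side, since $\partial_{c_\mu}1=0$. This proves (15).

By (15), the inner products of the vectors $\chi\mathcal P\Omega$ converge to those of the vectors $\widehat{\mathcal P}1$. The latter exhaust $\operatorname{Sym}(\mathfrak h)$. Along a further subsequence, there are therefore vectors $N_c$ in the Fock space, linear in $c$, with
$$\langle\chi\mathcal P\Omega,N_{c,n}\rangle\to\langle\widehat{\mathcal P}1,N_c\rangle\ \text{ for all }\mathcal P,\qquad\sum_\mu\|N_{c_\mu}\|^2\le\kappa'.$$
Apply (9) to $\sqrt n\,\chi\Omega$, pair with $\chi\mathcal P\Omega$, and pass to the limit. For $f=\widehat{\mathcal P}1\in\mathfrak h$ we get
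$$\langle h_cf,N_{c'}\rangle-\langle h_{c'}f,N_c\rangle=-\langle f,[X_c,X_{c'}]\rho^{1/2}\rangle.$$
So the degree-two components of the $N_c$ satisfy (12).

Now let $u\in\ker\mathbf s$, and let $B$ be centered and Hermitian. By (8), $\langle R(B)^2\Omega,N_{u,n}\rangle$ and $\langle\Omega,N_{u,n}\rangle$ are real. By (3) and (15), $\|(1-\chi)R(B)^2\Omega\|\to0$. Hence $\langle(\rho^{1/2}B)^2,N_u\rangle$ is real, the square being taken in $\operatorname{Sym}(\mathfrak h)$. The pairing $\langle\rho^{1/2}B,A\rho^{1/2}\rangle=\operatorname{Tr}B\rho^{1/2}A\rho^{1/2}$ is real and nondegenerate on centered Hermitian operators. So the degree-two component of $N_u$ satisfies (13). Thus $\kappa\le\kappa'$. ∎

For (a) we need a coarse measurement of the commutators. Fix $0<\eta\le1$, and attach an oscillator $(Q^{jk},P^{jk})$ to each pair $m<j<k$. Let $\mathbf z$ be the antisymmetric matrix with entries $z^{jk}=\eta Q^{jk}$ for $j<k$, and put
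$$U_\eta:=\prod_{m<j<k}\exp\big(-i\eta^{-1}W^{jk,(n)}P^{jk}\big).$$
The $W^{jk}$ commute with $\rho$. By Lemma 1(ii), conjugation by $U_\eta$ therefore fixes every $A^{(n)}$ to leading order and sends $z^{jk}$ to $z^{jk}+W^{jk,(n)}$. In the vector $\xi=U_\eta\Omega_0$, the moments of $\mathbf z$ thus converge to those of $\mathbf w$ plus a centered Gaussian noise of size $\eta$. Hence, as $n\to\infty$,
$$\lim\|(W^{jk,(n)}-z^{jk})\xi\|\le\eta,\qquad\mathbb E\mathbf z\to0,\qquad\lim\mathbb E\operatorname{tr}|\mathbf z|=\gamma+O(\eta).\tag{16}$$

*Proof of the lower bound in (a).* We may assume $\tau>0$ and consider locally unbiased estimators with $\mathcal E=O(n^{-1/2})$. All indices below exceed $m$. By the definition of $\tau$, we have $\mathcal E\ge\tau\sum_j\|\nabla_j\Omega\|^2$, where $\nabla_j=Y^j-R(X^j)$ is self-adjoint.

Let $\Lambda$ be the isometry that appends the new oscillators and applies $U_\eta$ with $R(W^{jk})$ in place of $W^{jk,(n)}$. It commutes with $V$ and with the $Y^j$. For $\xi:=\Lambda\Omega$, Lemma 1(ii) gives $\nabla_j\xi=\Lambda\nabla_j\Omega+O(n^{-1/2})$, and (16) holds with right fields.

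Let $\mathbf o:=\mathbf z|\mathbf z|^{-1}$, taken as zero on $\ker\mathbf z$. Its entries commute with the $\nabla_j$, and $1-i\mathbf o\ge0$. Using (9) as an identity of quadratic forms, we obtain
$$0\le\sum_{j,k}\langle\nabla_j\xi,(1-i\mathbf o)_{jk}\nabla_k\xi\rangle=\sum_j\|\nabla_j\xi\|^2-n^{-1/2}\sum_{j,k}\langle\xi,o_{jk}R(W^{jk})\xi\rangle.$$
Since $\sum o_{jk}z^{jk}=\operatorname{tr}|\mathbf z|$, (16) gives $\liminf\sqrt n\sum_j\|\nabla_j\Omega\|^2\ge\gamma-O(\eta)$. Let $\eta\to0$. ∎

## 6 Estimation of all states and of a planar qubit

*The family of all states.* With the error $\operatorname{Tr}(\hat\rho-\rho)^2$, the only feasible tuple is obtained by centering an orthonormal basis of the traceless Hermitian matrices. Here $\ker\mathbf s=\mathcal K$, so $\mathbf a_0=0$.

Suppose first that $p_1>\dots>p_D$. Then $m=D(D-1)$, and Theorem 3(c) applies. The operators $X_{c_\mu}$ are of two kinds:

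- the centered elements of an orthonormal basis $\{B\}$ of the traceless real diagonal matrices;
- the operators $\sqrt2\,|k\rangle\langle j|$ for $j<k$, which we label by $jk$.

Put $f_{jk}:=|k\rangle\langle j|\rho^{1/2}$. All the vectors $f_{jk}$ and $h_{jk}$ are mutually orthogonal, with
$$\|f_{jk}\|^2=p_j,\qquad\|h_{jk}\|^2=\frac{2(p_j-p_k)^2}{p_k}+2(p_j-p_k)=2\lambda_{jk}.$$
The inhomogeneous equations in (12) are
$$\partial_{jk}N_B=\sqrt2\,(B_{kk}-B_{jj})f_{jk},\qquad\partial_{jk}N_{kl}-\partial_{kl}N_{jk}=2f_{jl}\quad(j<k<l).$$

The first fixes the coefficient of $h_{jk}f_{jk}$ in $N_B$, at the cost $(B_{jj}-B_{kk})^2p_j/\lambda_{jk}$. The sum over $B$ is $2p_k/(p_j-p_k)$.

The second constrains the coefficient $x$ of $h_{jk}f_{jl}$ in $N_{kl}$ and the coefficient $x'$ of $h_{kl}f_{jl}$ in $N_{jk}$ by $\lambda_{jk}x-\lambda_{kl}x'=1$. The cost $2p_j(\lambda_{jk}|x|^2+\lambda_{kl}|x'|^2)$ has the minimum $2p_j/(\lambda_{jk}+\lambda_{kl})$.

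Setting all other coefficients to zero satisfies the remaining equations. It also satisfies (13), because $\pi(h_{jk}f_{jk})$ is real. This proves (1).

If the spectrum is degenerate, $\mathcal K$ is noncommutative and Theorem 3(a) applies with $\tau=1$. On the Hermitian matrices of an eigenspace with eigenvalue $p$, the matrix $\mathbf w$ acts as $A\mapsto\sqrt p\,[A,G]/2i$. Here $G$ is a Hermitian Gaussian matrix on that eigenspace with density proportional to $e^{-\operatorname{Tr}G^2/2}$. Writing $x_a^{(p)}$ for its eigenvalues, we obtain
$$\lim\sqrt n\,\Delta_n=\sum_{p}\sqrt p\;\mathbb E\sum_{a<b}\big|x^{(p)}_a-x^{(p)}_b\big|,$$
where $p$ runs over the distinct eigenvalues of $\rho$. The leading term of $\Delta_n$ for this family is thus known at every faithful state.

*A planar qubit.* Consider $\rho_\theta=(I+\theta^1\sigma_z+\theta^2\sigma_x)/2$ at $\theta=(r,0)$ with $0<r<1$. This family is compatible, with $X^1=\sigma_z-r$, $X^2=\sigma_x$ and $\dim\mathcal K=1$. Put $f_x:=\sigma_x\rho^{1/2}$ and $f_y:=\sigma_y\rho^{1/2}$.

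Equation (12) reads $\partial_2N_1=2if_y$, where $\partial_2f_y=2ir$ and $\partial_2f_x=0$. The remaining variable $X^1\rho^{1/2}$ is orthogonal to $f_x,f_y$ and is killed by $\partial_2$. Since $\langle f_x^2,f_y^2\rangle=-2r^2$, the optimum is $N_1=(f_y^2+r^2f_x^2)/2r$, $N_2=0$. Hence
$$\lim n\Delta_n=\frac{1-r^4}{2r^2}.$$
As $r\to0$, this agrees with the crossover tail $\Delta_n\approx1/(2nr^2)$ found in [12].

## 7 The quantum central limit theorem and the attainment of the bounds

*The basic measurement.* The functionals $A\mapsto\operatorname{Tr}\rho[X^j,A]$, $j\le m$, are linearly independent. So there are centered Hermitian operators $A^k$ with $\operatorname{Tr}\rho[X^j,A^k]=i\delta^{jk}$ for $j,k\le m$. To the $q$ oscillators carrying the $\Phi(\nu_j)$, we add $m$ pointer oscillators $(Q^j,P^j)$. Put
$$U:=\prod_{j\le m}e^{-iS^jP^j}\prod_{k\le m}e^{iA^{k,(n)}Q^k}.\tag{17}$$
This is a product of gates. To leading order, conjugation by the first product sends $Q^j$ to $Q^j+S^j$. Conjugation by the second fixes $Q^j$ and sends $S^j$ to $S^j-Q^j$. Both fix $A^{(n)}$ when $A$ commutes with $\rho$.

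Define $Y^j:=U^*Q^jU$ for $j\le m$ and $Y^j:=U^*X^{j,(n)}U$ for $j>m$. By Lemma 1(ii),
$$Y^j\sim S^j+n^{-1/2}\mathcal P^j+\cdots,\tag{18}$$
where $\mathcal P^j$ is a Hermitian left polynomial of degree at most two. Consequently, for $c\in\mathcal Z$ and expandable $\xi$,
$$[\nabla_c\xi]=\partial_c[\xi],\qquad\nabla_c\Omega_0=\mathcal O(n^{-1/2}),\qquad N^0_c:=[\sqrt n\,\nabla_c\Omega_0]=\widehat{\mathcal P}_c1.\tag{19}$$

If $\mathcal K$ is commutative, the $Y^j$ commute. Then $(J,Y)$ is an estimator with $\mathcal E=O(1/n)$, and Lemma 2(ii) gives the upper bound in (b). Moreover, $N^0$ satisfies (12) by (9), and (13) by (4).

To improve this measurement we need an algebraic lemma. Let $\mathcal Z'$ be the set of vectors in $\mathcal Z$ whose last $d-m$ components vanish, so that $\mathcal Z=\mathcal Z'\oplus(\mathcal K+i\mathcal K)$.

**Lemma 4.** *Let $M:\mathcal Z\to\operatorname{Sym}(\mathfrak h\oplus\mathbb C^m)$ be linear. Suppose that $\partial_cM_{c'}=\partial_{c'}M_c$ for all $c,c'\in\mathcal Z$, and that $\pi M_u$ is real for all $u\in\ker\mathbf s$.*

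(i) *There is a Hermitian left polynomial $H$ with $M_c=i\partial_c\widehat H1$ for all $c\in\mathcal Z'$.*

(ii) *For $u\in\mathcal K$, we have $M_u=\widehat T_u1$. Here $T_u$ is a Hermitian polynomial, of degree at most $\deg M_u$, in Hermitian left fields whose limits commute with all $\widehat S^j$. If $M_u\in\operatorname{Sym}(\mathfrak h)$, these fields do not involve the pointers.*

*Proof.* Let $\mathcal C$ be the space of centered Hermitian $A$ with $\operatorname{Tr}\rho[X_u,A]=0$ for all $u\in\ker\mathbf s$. The real-linear map $t\mapsto\nu_t$ from $\mathbb R^d$ onto $\mathbb C^q$ has kernel $\ker\mathbf s$. So for each $A\in\mathcal C$ there is a unique $\nu(A)\in\mathbb C^q$ such that the limit of
$$E_A:=A^{(n)}+\Phi(\nu(A))$$
commutes with all $\widehat S^j$. This limit also commutes with the right fields, and hence with every $\partial_c$. Therefore $f_A:=\widehat E_A1$ satisfies $\partial_cf_A=0$ and $\pi f_A=A\rho^{1/2}$.

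(i) A basis of $\mathcal Z'$ gives linearly independent derivations with constant coefficients. By the Poincaré lemma for polynomials, there is $\psi$ with $i\partial_c\psi=M_c$ for $c\in\mathcal Z'$. Write $\pi\psi=\psi_1+i\psi_2$ with $\psi_1,\psi_2$ real.

For $u\in\ker\mathbf s$, the operator $i\partial_u$ commutes with $\pi$ and preserves reality. Since $\pi M_u$ is real, $\partial_u\psi_2=0$ for $u\in\ker\mathbf s\cap\mathcal Z'$. The same holds trivially for $u\in\mathcal K$. Hence $\psi_2$ is a polynomial in the vectors $A\rho^{1/2}$, $A\in\mathcal C$.

Substituting $f_A$ for these vectors gives $\psi'$ with $\pi\psi'=\psi_2$ and $\partial_c\psi'=0$. Then $\pi(\psi-i\psi')$ is real, and (4) gives $H$ with $\widehat H1=\psi-i\psi'$.

(ii) Since $\partial_u=0$, every $\partial_c$ kills $M_u$. Thus $M_u$ is a polynomial in the vectors $f\in\mathfrak h\oplus\mathbb C^m$ killed by all $\partial_c$.

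For such an $f$, the conditions for $c\in\ker\mathbf s$ give $\pi f=(A+iA')\rho^{1/2}$ with $A,A'\in\mathcal C$. Subtract $f_A+if_{A'}$ and the component in $\mathbb C^m$. What remains lies in $\mathbb C^q$ and is orthogonal to all $\nu_{\bar c}$, $c\in\mathcal Z$. These vectors span $\mathbb C^q$, so the remainder is zero.

Hence $M_u$ is a polynomial in the pointer variables and the $f_A$, with $A$ in a basis of $\mathcal C$. Since $\pi M_u$ is real, its monomials without pointer variables have real coefficients. Normal ordering, as in (4), now gives $T_u$. ∎

*Proof of (c).* If $m=D(D-1)$, the spectrum of $\rho$ is simple, because $m$ cannot exceed the dimension of the unitary orbit of $\rho$. So $\mathcal K$ is commutative under either hypothesis, and $\kappa<\infty$ by (b).

Let $N$ attain $\kappa$, and apply Lemma 4 to $M:=N-N^0$, which has degree at most two. Take the isometry $V$ of Lemma 1(iii) with $k=1$ and $H_1=H$. For $j>m$, write $T^j$ for the polynomial of Lemma 4(ii) belonging to the $j$th axis.

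Suppose that we can add to each $Y^j$, $j>m$, an operator with the expansion $n^{-1/2}T^j+\cdots$, while keeping all the $Y^j$ commuting and self-adjoint. Then (19) gives
$$[\sqrt n\,\nabla_c\Omega]=N_c^0+i\partial_c\widehat H1+\sum_{j>m}c_j\widehat T^j1=N_c\qquad(c\in\mathcal Z).$$
Hence $n\mathcal E\to\kappa$. Since $N_c$ is orthogonal to all vectors of degree at most one, $\sqrt n\,\beta\to0$. Lemma 2(ii) then gives $\limsup n\Delta_n\le\kappa$, as required. It remains to make the addition, which is needed only when $\mathcal K\ne0$.

Suppose $\dim\mathcal K=1$. The bijection $E\mapsto E'$ associated with $U$ preserves the limiting commutators and sends $Q^j$ to $S^j$. So the fields occurring in $T^d$ are images of fields commuting with $Q^1,\dots,Q^m$. Thus $U^*T'U\sim T^d+\cdots$ for a Hermitian polynomial $T'$ of degree at most two in such fields. Put
$$Y^d:=U^*\big(X^{d,(n)}+n^{-1/2}T'\big)U.$$
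The operator in parentheses is a matrix-valued polynomial of degree at most two in the quadratures. Finite-particle vectors are analytic for it, so it is essentially self-adjoint on Schwartz space [17]. There it commutes with the unitaries $e^{itQ^j}$, which preserve that space. Its closure therefore commutes with the $Q^j$ in the spectral sense.

Suppose $m=D(D-1)$. Here we adjust the basic measurement before defining $N^0$. For a centered real diagonal matrix $B$, choose a real polynomial $\varphi$ with $\varphi'(\rho)=B$. Take the symmetrically ordered quantization of the invariant polynomial
$$\sigma\mapsto\sqrt n\,\big(\operatorname{Tr}\varphi(\sigma)-\operatorname{Tr}\varphi(\rho)\big),$$
in which the linear function $\operatorname{Tr}\sigma A$ becomes $n^{-1/2}A^{(n)}$. Call the resulting Hermitian operator $Z_B$. Symmetrization maps invariant polynomials into the center of the enveloping algebra [18, §2.4]. So $Z_B$ commutes with every $A^{(n)}$, and hence with $U$. Expansion at $\sigma=\rho$ gives
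$$Z_B=B^{(n)}+n^{-1/2}(\text{a Hermitian quadratic polynomial in the centered }A^{(n)})+\cdots.$$

We use $Y^j:=Z_{X^j}$ for $j>m$. Then (18) and (19) still hold, and $N^0_u\in\operatorname{Sym}(\mathfrak h_0)$ for $u\in\mathcal K$. So the $T^j$ are polynomials in the fields $E_A$ alone.

By counting dimensions, every centered Hermitian $A$ has the form $\sum_{j\le m}t_jX^j+B$ with $B$ diagonal. Uniqueness of $\nu(A)$ gives $E_A=\sum_{j\le m}t_jS^j+B^{(n)}$. We may therefore substitute $Y^j$ for $S^j$ and $Z_B$ for $B^{(n)}$ in each $T^j$. The results are real polynomials in one commuting self-adjoint family, and they provide the required additions. ∎

*Proof of (d).* Assume first that $\mathbf s$ is invertible, so that $\mathcal K=0$ and $\mathcal Z'=\mathcal Z$. We keep the basic operators $Y^j$. We show by induction that suitable $H_1,\dots,H_{k-1}$ in Lemma 1(iii) give
$$\|\nabla_c\Omega\|=O(n^{-k/2})\qquad(c\in\mathcal Z).\tag{20}$$
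For $k=1$ this is (19).

If (20) holds, repeated use of Lemma 1(i) shows that $n^{k/2}\nabla_c\Omega$ is expandable. Let $M_c$ be its leading term. By (9), the $\nabla_c$ commute exactly, so $\partial_cM_{c'}=\partial_{c'}M_c$. The reality condition is void. Lemma 4(i) gives $H_k$ with $i\partial_c\widehat H_k1=-M_c$. After we insert this factor, the leading term vanishes, and Lemma 1(i) gives (20) for $k+1$. This construction uses only $\rho$ and $X$, and not the optimality of $X$.

In the general case, each $X_u$ with $u\in\ker\mathbf s$ commutes with $X_c$ and $X_c^*$ for all $c\in\mathcal Z$, and hence with every $X^j$. First measure these $X_u$ on each copy. The outcomes determine $X_u^{(n)}$, and we report this value as $Y_u$. Then $\nabla_u\Omega=0$.

This measurement replaces $\rho$ by its pinching $\rho'>0$, which gives the same moments to the $X^j$. Next apply the preceding construction to $\rho'$ and the components of $X$ along the range of $\mathbf s$. The projections of the first measurement commute with $X_c^{(n)}$. So, for $c$ in the complexified range of $\mathbf s$, the norm of (8) for the combined measurement equals that for the second measurement in the state $\rho'$. Thus (20) holds on all of $\mathcal Z$, and Lemma 2(ii) completes the proof. ∎

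*Proof of the upper bound in (a).* Put $\xi:=U_\eta U\Omega_0$. Then $\xi=\mathcal O(1)$, and (16) holds for $\xi$ because $U$ fixes $W^{jk,(n)}$ to leading order. Let $\mathbf t:=|\mathbf z|+\eta$. Let $\phi_{\mathbf z}$ be the positive square root of the centered Gaussian density on $\mathcal K$ with covariance $(2\mathbf t)^{-1}$. Define an isometry by
$$(\Lambda\xi)(x):=\phi_{\mathbf z}(x)\exp\big(-in^{1/4}X_x^{(n)}\big)\xi\qquad(x\in\mathcal K).$$
Our estimator is $V:=\Lambda U_\eta UJ$, with the commuting operators $Y^j:=Q^j$ for $j\le m$ and $Y^j:=in^{-1/4}\partial/\partial x_j$ for $j>m$.

For $j>m$, differentiating the exponential produces the collective operator associated with
$$\int_0^1e^{i\alpha n^{-1/4}X_x}X^je^{-i\alpha n^{-1/4}X_x}\,d\alpha=X^j+n^{-1/4}\sum_{k>m}W^{jk}x_k+O(n^{-1/2}|x|^2).$$
The remainder is centered, since $X_x$ commutes with $\rho$. The moments of $x$ are bounded uniformly in $\mathbf z$, since $\mathbf t\ge\eta$. Therefore
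$$Y^j\Lambda\xi-\Lambda X^{j,(n)}\xi=n^{-1/4}\zeta_j+O(n^{-1/2}),$$
where
$$\zeta_j(x):=\phi_{\mathbf z}(x)\exp\big(-in^{1/4}X_x^{(n)}\big)\sum_{k>m}\big(W^{jk,(n)}-it^{jk}\big)x_k\,\xi.$$

The isometry $\Lambda$ commutes with the $Q^j$ and with the right fields. The unitary $U_\eta$ fixes the $Q^j$ and changes $X^{j,(n)}$ only at order $n^{-1/2}$. Hence (19) gives
$$\nabla_c\Omega=n^{-1/4}\sum_{j>m}c_j\zeta_j+O(n^{-1/2})\qquad(c\in\mathcal Z).$$
It follows that $\sqrt n\,\mathcal E=\sum_{j,k>m}b_{jk}\langle\zeta_j,\zeta_k\rangle+o(1)$. Also $\beta=O(n^{-1/2})$, because the integrand of $\langle\Omega B_l,\zeta_j\rangle$ is odd in $x$.

By (16) and $\mathbf t\ge\eta$, replacing $W^{jk,(n)}$ by $z^{jk}$ changes $\zeta_j$ by $O(\sqrt\eta)$ in the limit $n\to\infty$. After this replacement, the Gram matrix of the $\zeta_j$ is
$$\mathbb E\big[(\mathbf z+i\mathbf t)(2\mathbf t)^{-1}(\mathbf z-i\mathbf t)^T\big]=\mathbb E\big[(|\mathbf z|^2+\mathbf t^2)(2\mathbf t)^{-1}-i\mathbf z\big].$$
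Its real part is at most $\mathbb E\mathbf t$, and its imaginary part tends to zero by (16). Hence $\limsup\sqrt n\,\mathcal E\le\gamma+O(\sqrt\eta)$. Apply Lemma 2(ii) and let $\eta\to0$. This completes the proof of Theorem 3. ∎

## 8 Future prospects

Three cases remain unsettled. First, suppose that the problem is strict, that $\mathcal K$ is commutative of dimension at least two, and that $m<D(D-1)$. We have the order of $\Delta_n$, but $\kappa$ is only proved to be a lower bound for its coefficient. The corrections $T^j$ need not commute in this case, so the true coefficient may be larger. Second, without strictness our upper bounds hold, but we have not shown that their orders are sharp. Third, our arguments use $\rho^{-1/2}$ and do not cover states of deficient rank.

The quantity $C^n$ depends only on the state and its first derivatives. The second-order risk of an estimator that works on the whole family should also involve curvature, as anticipated in [1]. How such terms combine with $\kappa$ is an open problem.
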